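\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\Exp}{\operatorname{Exp}}

\begin{document}

\title{Abstract Moment Maps and Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abstract moment map for a torus action determines an assignment, which
records its restrictions to the infinitesimal stabilizers. Ginzburg,
Guillemin, and Karshon proved that the map comes from an invariant one-form
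exactly when its assignment is zero. Their argument rests on Malgrange's
flatness theorem.

We give a short, direct proof. In a chart adapted to the action, the one-form
is written down using inclusion--exclusion and the fundamental theorem of
calculus. We also include proofs of the accompanying existence theorem for
(polarized) abstract moment maps and of the criterion for such a map to come
from a closed two-form.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let a torus $G$ act on a manifold $M$. An invariant one-form $\mu$ defines an
invariant map $\Psi\colon M\to\g^*$ by
\begin{equation}\label{eq:exact}
 \langle\Psi,\xi\rangle=\mu(\xi_M),\qquad \xi\in\g .
\end{equation}
The value of this map at each point annihilates the infinitesimal stabilizer
of the point. Conversely, if $\Psi$ has this property, then \eqref{eq:exact}
can be solved for $\mu$ at every single point. What is not obvious is that a
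solution can be chosen smoothly across the places where the stabilizer jumps.

That this is always possible is the central theorem of Ginzburg, Guillemin,
and Karshon \cite[Theorem 4.1]{GGK}. In their terminology, \emph{an abstract
moment map with zero assignment is exact}. From it they obtain a
classification of abstract moment maps modulo exact ones, and a criterion for
an abstract moment map to come from a closed two-form. The purpose of this
note is to give an elementary proof of the theorem in its full generality.

Abstract moment maps are due to Karshon \cite{Ka}. Assignments first appeared
in \cite{GGK} and were developed further in \cite{GSZ,GM}. The proof of the
theorem in \cite{GGK} begins with polynomial maps on a representation, which
are examined monomial by monomial. The result is restated as the exactness of
a sequence of modules. It is then carried over to smooth germs by two flatness
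theorems from \cite{Mal}: analytic germs are flat over polynomials, and smooth
germs are flat over analytic germs. A version with parameters, and separate
constructions for the stabilizer and for a complementary subgroup, lead from
representations to manifolds.

Our starting point is the polynomial step of that proof, where all that
matters about a monomial is the set $I$ of variables occurring in it. We
observe that the sum of the monomials with a given $I$ is an alternating sum
of restrictions of $\Psi$ to coordinate subspaces. Such a sum makes sense for
any function, so a smooth $\Psi$ splits directly into finitely many pieces,
and each piece is visibly of the form \eqref{eq:exact}. No commutative algebra
is needed, and the directions along the orbit are covered by the same formula.
The splitting itself is classical. It is M\"obius inversion on the subsets of
a finite set, known in numerical analysis as the anchored decomposition; see
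\cite{KSWW}.

A second proof for representations is announced in \cite[Section 6]{GGK}, with
a reference to the monograph \cite{book}. We have not been able to examine that
proof. Our comparison is therefore with \cite{GGK}, and we cannot exclude an
overlap with \cite{book}.

Section \ref{sec:def} contains the definitions and the local coordinates. In
Section \ref{sec:existence} we realize every assignment by an abstract moment
map. In Section \ref{sec:exact} we state the main theorem and reduce it to a
chart, and in Section \ref{sec:forms} we draw the consequences for two-forms.
The statement in a chart is proved in Section \ref{sec:proof}. Sections
\ref{sec:existence} and \ref{sec:forms} follow \cite{GGK} and are included for
completeness. The whole proof of the main theorem consists of Lemma
\ref{lem:chart}, one paragraph in Section \ref{sec:exact}, and the proof in
Section \ref{sec:proof}.

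\subsection*{Notation and conventions}
The group $G$ is a compact torus with Lie algebra $\g$, acting smoothly on a
manifold $M$. We do not assume that $M$ is compact or that the number of orbit
types is finite. Maps and forms are $C^\infty$ unless we say otherwise. For
$\xi\in\g$, we write $\xi_M$ for the generating vector field, $M^\xi$ for its
zero set, and $\Psi^\xi$ for $\langle\Psi,\xi\rangle$. The infinitesimal
stabilizer of a point $q$ is $\g_q=\{\xi \mid \xi_M(q)=0\}$.

\section{Abstract moment maps and assignments}
\label{sec:def}

\begin{Definition}
An invariant map $\Psi\colon M\to\g^*$ is an \emph{abstract moment map} if
$\Psi^\xi$ is locally constant on $M^\xi$ for every $\xi\in\g$. It is
\emph{exact} if \eqref{eq:exact} holds for some invariant one-form $\mu$.
\end{Definition}

This agrees with the definition in \cite{GGK} by fixed point sets of
subgroups. Indeed, $M^H\subseteq M^\xi$ whenever $\xi$ is tangent to $H$, with
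equality if $H$ is the closure of $\exp(\R\xi)$.

By \emph{strata} we mean the connected components of the sets on which $\g_q$
is a given subspace of $\g$. They are invariant, since $G$ is connected and
abelian. Let $\g_X$ be the common infinitesimal stabilizer of the points of a
stratum $X$. If $X\subseteq\overline Y$, then $\g_Y\subseteq\g_X$ by
continuity.

\begin{Definition}
An \emph{assignment} is a family of elements $A(X)\in\g_X^*$, one for each
stratum $X$, such that $A(Y)=A(X)|_{\g_Y}$ whenever $X\subseteq\overline Y$.
We put $A(q)=A(X)$ for $q\in X$, and denote the space of assignments by
$\cA(M)$.
\end{Definition}

\begin{Example}
For an abstract moment map $\Psi$, the restriction $A(q)=\Psi(q)|_{\g_q}$ is
constant along each stratum. The compatibility condition holds because $\Psi$
is continuous. We call $A$ the \emph{assignment of $\Psi$}. By
\eqref{eq:exact}, it is zero if $\Psi$ is exact.
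\end{Example}

We will work in the following standard coordinates.

\begin{Lemma}\label{lem:chart}
Every $p\in M$ is the center of a chart $U=B\times D$, where $B\subseteq\R^l$
and $D\subseteq\C^d$ are open balls about the origin, with coordinates $t_k$
and $z_j=x_j+iy_j$ in which
\begin{equation}\label{eq:chart}
 \xi_M=\sum_{k=1}^l\beta_k(\xi)\frac{\p}{\p t_k}
 +\sum_{j=1}^d\alpha_j(\xi)
 \Bigl(x_j\frac{\p}{\p y_j}-y_j\frac{\p}{\p x_j}\Bigr),\qquad \xi\in\g .
\end{equation}
Here $\beta_k,\alpha_j\in\g^*$, and no $\alpha_j$ vanishes identically on
$\g_p$.
\end{Lemma}

\begin{proof}
Choose an invariant Riemannian metric and a splitting $\g=\fk\oplus\g_p$. Let
$S\subseteq T_pM$ be the normal space to the orbit. The map
$\phi(\kappa,v)=\exp(\kappa)\cdot\Exp_p(v)$ has invertible differential at the
origin of $\fk\times S$, so it is a diffeomorphism near the origin. The group
$G$ is abelian, and $\Exp_p$ commutes with the torus $H=\exp\g_p$. Hence, for
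$\kappa'\in\fk$ and $\zeta\in\g_p$,
$$
 \exp\bigl(s(\kappa'+\zeta)\bigr)\cdot\phi(\kappa,v)
 =\phi\bigl(\kappa+s\kappa',\,\exp(s\zeta)\cdot v\bigr).
$$
Write $S=S^H\oplus\C^d$, with $H$ acting on each copy of $\C$ by a nontrivial
character, and let $t$ be linear coordinates on $\fk\oplus S^H$.
Differentiation at $s=0$ gives \eqref{eq:chart}.
\end{proof}

We call such a chart \emph{adapted}. By \eqref{eq:chart},
\begin{equation}\label{eq:stab}
 \g_{(t,z)}=\bigcap_{k}\ker\beta_k\ \cap\bigcap_{j:\,z_j\neq0}\ker\alpha_j .
\end{equation}
In particular, each $M^\xi$ is locally a coordinate subspace.

\section{Existence of abstract moment maps}
\label{sec:existence}

Near any orbit, an assignment is represented by a constant map. This fact is
used in \cite[Section 3]{GGK}; see also \cite[Section 3]{GM}.

\begin{Lemma}\label{lem:constant}
Let $A$ be an assignment and $U$ an adapted chart centered at $p$. Then
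$\g_q\subseteq\g_p$ and $A(q)=A(p)|_{\g_q}$ for all $q\in G\cdot U$.
\end{Lemma}

\begin{proof}
By invariance we may take $q=(t,z)\in U$. Let $X$ and $Y$ be the strata of $p$
and $q$. By \eqref{eq:stab}, we have $X\cap U=B\times\{0\}$, and the connected
set $B\times\{sz\mid 0<s\le1\}$ lies in $Y$. Therefore
$X\cap U\subseteq\overline Y$. The same reasoning applies to an adapted chart
centered at any point of $X\cap\overline Y$, since such a chart meets $Y$.
Thus $X\cap\overline Y$ is nonempty, open, and closed in $X$. It follows that
$X\subseteq\overline Y$, and the compatibility condition applies.
\end{proof}

For $\eta\in\g$, a map $\Psi$ is called \emph{$\eta$-polarized} if $\Psi^\eta$
is proper and bounded below. An assignment $A$ is called $\eta$-polarized if
the function $A^\eta(q)=\langle A(q),\eta\rangle$ on $M^\eta$ has these two
properties.

\begin{Theorem}[{\cite[Section 3]{GGK}}]\label{thm:exist}
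Every assignment $A$ is the assignment of an abstract moment map $\Psi$. If
$A$ is $\eta$-polarized, then $\Psi$ can be taken $\eta$-polarized.
\end{Theorem}

\begin{proof}
For each $p$, choose an adapted chart $U_p$ centered at $p$ and an extension
$\gamma_p\in\g^*$ of $A(p)$. Take an invariant partition of unity $\{\chi_i\}$
with $\chi_i$ supported in $G\cdot U_{p_i}$, and set
$\Psi=\sum\chi_i\gamma_{p_i}$. Lemma \ref{lem:constant} gives
$\Psi(q)|_{\g_q}=A(q)$ for all $q$. It also shows that $\Psi^\xi$ equals the
constant $\gamma_p(\xi)$ on $M^\xi\cap U_p$. This proves the first assertion.

For the second, fix a proper invariant function $e\colon M\to[0,\infty)$.
Shrink $U_p$ so that $e<e(p)+1$ on it. If $p\notin M^\eta$, then
$\eta\notin\g_p$, so we may require $\gamma_p(\eta)=e(p)$. If $p\in M^\eta$,
then $\gamma_p(\eta)=A^\eta(p)$. The numbers $\gamma_p(\eta)$ are bounded
below, and hence so is $\Psi^\eta$. Given $c\in\R$, the points $p$ with
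$\gamma_p(\eta)\le c$ lie in the compact set
$\{A^\eta\le c\}\cup\{e\le c\}$, on which $e\le c'$, say. If
$\Psi^\eta(q)\le c$, then $q\in G\cdot U_p$ for one of these points, and so
$e(q)\le c'+1$. Thus $\Psi^\eta$ is proper.
\end{proof}

\section{Exact moment maps}
\label{sec:exact}

We come to the main theorem.

\begin{Theorem}[{\cite[Theorem 4.1]{GGK}}]\label{thm:main}
Let $\Psi\colon M\to\g^*$ be an invariant map such that $\Psi(q)|_{\g_q}=0$
for all $q\in M$. Then $\Psi^\xi=\mu(\xi_M)$ for some invariant one-form $\mu$
and all $\xi\in\g$. In particular, an abstract moment map is exact if and only
if its assignment is zero.
\end{Theorem}

Together with Theorem \ref{thm:exist}, this gives the classification.

\begin{Corollary}
Passing to the assignment induces an isomorphism
$$
 \{\text{abstract moment maps}\}\big/\{\text{exact moment maps}\}
 \;\cong\;\cA(M).
$$
\end{Corollary}

Theorem \ref{thm:main} follows from a local statement, in which invariance
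plays no role. We prove the latter in Section \ref{sec:proof}.

\begin{Theorem}\label{thm:local}
Let $U$ be an adapted chart, and let $\Psi\colon U\to\g^*$ satisfy
$\Psi(q)|_{\g_q}=0$ for all $q\in U$. Then there is a one-form $\nu$ on $U$
such that $\nu(\xi_M)=\Psi^\xi$ for all $\xi\in\g$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cover $M$ by adapted charts, and patch the forms given by Theorem
\ref{thm:local} with a partition of unity. The result is a one-form $\nu$ on
$M$ with $\nu(\xi_M)=\Psi^\xi$. Since $\xi_M$ and $\Psi$ are invariant, each
translate $a^*\nu$, $a\in G$, satisfies the same equation. So does the
invariant form $\mu=\int_G a^*\nu\,da$, where $da$ is the Haar probability
measure.
\end{proof}

The theorem on representations \cite[Theorem 4.3]{GGK} is now a special case.

\begin{Corollary}
Let $M$ be an invariant ball about the origin in a real representation of $G$.
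Every abstract moment map on $M$ with $\Psi(0)=0$ is exact.
\end{Corollary}

\begin{proof}
Each $M^\xi$ is convex and contains the origin, so $\Psi^\xi$ vanishes on it.
\end{proof}

\section{Hamiltonian moment maps}
\label{sec:forms}

An invariant map $\Psi\colon M\to\g^*$ is \emph{Hamiltonian} if there is a
closed invariant two-form $\omega$ with $\iota(\xi_M)\omega=-d\Psi^\xi$ for
all $\xi\in\g$. Then $d\Psi^\xi$ vanishes along $M^\xi$, so $\Psi$ is an
abstract moment map. By Cartan's formula, an exact moment map is Hamiltonian,
with $\omega=d\mu$.

\subsection{Two-forms near an orbit}

\begin{Corollary}[{\cite[Section 5.1]{GGK}}]
Let $\Psi$ be an abstract moment map. Every $p\in M$ has an invariant
neighborhood on which $\Psi$ is Hamiltonian, with an exact two-form.
\end{Corollary}

\begin{proof}
Let $U$ be an adapted chart centered at $p$. By Lemma \ref{lem:constant}, the
map $\Psi-\Psi(p)$ has zero assignment on $G\cdot U$. Take $\omega=d\mu$, with
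$\mu$ given by Theorem \ref{thm:main}.
\end{proof}

\subsection{Two-forms on the whole manifold}
In the Cartan model, $H^2_G(M)$ is the space of pairs $(\omega,\Psi)$ as above,
modulo the pairs $(d\mu,\Psi)$ with $\mu$ invariant and $\Psi$ given by
\eqref{eq:exact}. Exact maps have zero assignment, so taking the assignment of
$\Psi$ defines a linear map $\rho\colon H^2_G(M)\to\cA(M)$.

\begin{Theorem}[{\cite[Section 5.2]{GGK}}]
The Hamiltonian moment maps are precisely the abstract moment maps whose
assignments lie in the image of $\rho$.
\end{Theorem}

\begin{proof}
One inclusion is the definition of $\rho$. For the other, suppose that $\Psi$
has the same assignment as a Hamiltonian map $\Phi$ with two-form $\omega$. By
Theorem \ref{thm:main}, $\Psi-\Phi$ comes from an invariant one-form $\mu$.
Then $\Psi$ is Hamiltonian, with two-form $\omega+d\mu$.
\end{proof}

\section{Exactness in a chart: the proof of Theorem \ref{thm:local}}
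\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For $I\subseteq\{1,\dots,d\}$, let $W_I\subseteq\g^*$ be the span of all the
$\beta_k$ and of the $\alpha_j$ with $j\in I$. Let $z_I$ be obtained from $z$
by setting the coordinates outside $I$ equal to zero. By \eqref{eq:stab}, the
hypothesis says that $\Psi(t,z_I)\in W_I$ for all $I$.

Let $P_j$ be the operator on functions on $U$ that substitutes $z_j=0$. These
operators commute, and $P_j^2=P_j$. Expanding
$1=\prod_j\bigl((1-P_j)+P_j\bigr)$, we get
\begin{equation}\label{eq:split}
 \Psi=\sum_I\Psi_I,\qquad
 \Psi_I=\prod_{j\in I}(1-P_j)\prod_{j\notin I}P_j\,\Psi
 =\sum_{J\subseteq I}(-1)^{|I|-|J|}\,\Psi(t,z_J).
\end{equation}
The last expression shows that $\Psi_I$ takes values in $W_I$. The one before
it shows that $\Psi_I$ vanishes on $\{z_j=0\}$ for each $j\in I$.

Fix $I$. Select a basis of $W_I$ among its spanning vectors, and expand
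$\Psi_I$ in this basis, giving the unused vectors the coefficient zero:
$$
 \Psi_I=\sum_k f_k\,\beta_k+\sum_{j\in I}h_j\,\alpha_j .
$$
The coefficients are fixed linear functions of $\Psi_I$. Hence they are
smooth, and $h_j$ vanishes on $\{z_j=0\}$. By the fundamental theorem of
calculus (Hadamard's lemma), $h_j=a_jx_j+b_jy_j$, where
\begin{equation}\label{eq:hadamard}
 (a_j,b_j)=\int_0^1
 \Bigl(\frac{\p h_j}{\p x_j},\frac{\p h_j}{\p y_j}\Bigr)
 (t,z_1,\dots,sz_j,\dots,z_d)\,ds
\end{equation}
is smooth. By \eqref{eq:chart}, the one-form
$$
 \nu_I=\sum_k f_k\,dt_k+\sum_{j\in I}(a_j\,dy_j-b_j\,dx_j)
$$
satisfies
$$
 \nu_I(\xi_M)=\sum_k f_k\,\beta_k(\xi)
 +\sum_{j\in I}(a_jx_j+b_jy_j)\,\alpha_j(\xi)=\Psi_I^\xi .
$$
Take $\nu=\sum_I\nu_I$.
\end{proof}

\begin{Remark}
The only differentiation of $\Psi$ in the construction is the one in
\eqref{eq:hadamard}. The same proof therefore gives Theorem \ref{thm:main} for
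maps $\Psi$ of class $C^r$, $r\ge1$, with $\mu$ of class $C^{r-1}$. This loss
of one derivative cannot be avoided. For the standard circle action on $\C$,
take $\Psi=|z|^{r+1/2}$, which is of class $C^r$. Along the real axis, the
coefficient of $dy$ in any solution $\mu$ equals $|x|^{r+1/2}/x$ for $x\ne0$,
and this function has no $C^r$ extension to $x=0$.
\end{Remark}

\begin{thebibliography}{KSWW}

\bibitem[GGK1]{GGK}
V. L. Ginzburg, V. Guillemin, and Y. Karshon,
\emph{Assignments and abstract moment maps},
J. Differential Geom. \textbf{52} (1999), 259--301.
Numbering as in arXiv:math/9904117.

\bibitem[GGK2]{book}
V. Guillemin, V. Ginzburg, and Y. Karshon,
\emph{Moment maps, cobordisms, and Hamiltonian group actions},
Math. Surveys Monogr. \textbf{98}, Amer. Math. Soc., Providence, RI, 2002.

\bibitem[GM]{GM}
O. Goertsches and A.-L. Mare,
\emph{Assignments for topological group actions},
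arXiv:1512.06579.

\bibitem[GSZ]{GSZ}
V. Guillemin, S. Sabatini, and C. Zara,
\emph{Polynomial assignments},
Indag. Math. \textbf{25} (2014), 992--1018.

\bibitem[Ka]{Ka}
Y. Karshon,
\emph{Moment maps and non-compact cobordisms},
J. Differential Geom. \textbf{49} (1998), 183--201.

\bibitem[KSWW]{KSWW}
F. Y. Kuo, I. H. Sloan, G. W. Wasilkowski, and H. Wo\'zniakowski,
\emph{On decompositions of multivariate functions},
Math. Comp. \textbf{79} (2010), 953--966.

\bibitem[Ma]{Mal}
B. Malgrange,
\emph{Ideals of differentiable functions},
Oxford University Press, London, 1966.

\end{thebibliography}

\end{document}
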